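# Asymptotic minimaxity under sparsity of the nonparametric maximum likelihood empirical Bayes rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the empirical Bayes estimator of $n$ normal means based on the unconstrained Kiefer–Wolfowitz maximum likelihood estimate of the prior. We determine the sparse $\ell_p$ balls, $0\le p<2$, over which it is asymptotically minimax. If the effective number of signals $s$ satisfies $s\to\infty$ and $s/n\to0$, then the ratio of its maximal risk to the minimax risk tends to one if and only if $s/\sqrt{\log n}\to\infty$. The boundary is set by the risk at the origin, which has exact order $(\log n)^{3/2}$.

We also prove that the likelihood ratio statistic for testing $N(0,1)$ against all normal location mixtures diverges under the null at the exact rate $\sqrt{\log n}$. This closes the gap between the lower and upper bounds of Jiang and Zhang.

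*Keywords:* empirical Bayes, NPMLE, sparsity, adaptive minimaxity, likelihood ratio test.

## 1. Introduction

Empirical Bayes methods have become a standard tool for estimating many parameters at once. Their main nonparametric version estimates the prior by maximum likelihood over all distributions [13] and then applies the corresponding Bayes rule. This estimate of the prior (the NPMLE) has no tuning parameter, is computed by convex optimization, and performs very well in simulations [10, 14].

A basic test for any such method is whether it adapts to unknown sparsity. Thresholding by the Benjamini–Hochberg procedure (BH) [3] attains the minimax constant over sparse balls when the number of signals exceeds a power of $\log n$ [1]. SLOPE attains it over $\ell_0$ balls for every diverging number $s=o(n)$ of signals [19]. For the NPMLE rule, Jiang and Zhang [10] proved adaptive minimaxity by bounding its regret against the Bayes oracle. For total squared error their bound is of order at least $(\log n)^5$, so it requires at least $s\gg(\log n)^4$. Regret bounds were later extended and sharpened [6, 18]. However, the worst-case regret of any method is at least of order $(\log n/\log\log n)^2$, even for bounded priors [17]. Uniform regret bounds therefore cannot decide what happens for very sparse signals. To our knowledge this question has remained open.

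A related problem concerns pure noise. Hartigan [9] observed that the likelihood ratio statistic for $N(0,1)$ against a two-component mixture diverges, and its rate is $\log\log n$ [4, 16]. Against arbitrary mixing distributions on a fixed compact set the statistic is tight [2, 21]. For unrestricted mixing distributions, Jiang and Zhang proved an upper bound of order $(\log n)^2$ [11] and a lower bound of order $\sqrt{\log n}$ [12]. In [12] they also obtained the upper bound $\log n$ under a restriction on the support. The exact rate was left undetermined.

In this paper we settle both problems. We follow the strategy that Bogdan, Chakrabarti, Frommlet and Ghosh [5] used to prove the Bayes optimality of BH in sparse testing. For signals on the verge of detectability, the optimal risk comes from missed signals (type II errors), and this part is insensitive to small changes of the threshold. It then suffices to show that false discoveries (type I errors) are few compared with the signals, and for BH this follows from the self-consistency of its threshold.

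The NPMLE rule has no threshold, but its likelihood equations can play the same role. They keep the residuals below a BH-type boundary, which bounds the type II component of the risk. They also bound the type I component by a small fraction of the minimax risk plus a term of order $(\log n)^{3/2}$, which we show to be unavoidable for this rule. In [5] the authors doubted that empirical Bayes tests remain optimal under extreme sparsity. They did not study estimation or the NPMLE, but our lower bound is in line with that doubt.

The paper is organized as follows. Section 2 describes the model. Section 3 relates the likelihood equations to the BH threshold. Section 4 states the main results, and Section 5 discusses them. Sections 6 and 7 prove the upper and lower bounds.

## 2. Statistical model and asymptotic framework

We observe $X_i=\theta_i+Z_i$, $i=1,\dots,n$, where $\theta\in\mathbb R^n$ is fixed and the $Z_i$ are independent $N(0,1)$. Let $\phi$ be the standard normal density and $\bar\Phi$ its upper tail. For a probability measure $G$ on $\mathbb R$ put
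$$f_G(x)=\int\phi(x-u)\,G(du),\qquad L_G(x)=\frac{f_G(x)}{\phi(x)}=\int e_u(x)\,G(du),\qquad e_u(x)=e^{ux-u^2/2}.$$
The NPMLE $\hat G$ maximizes $\prod_i f_G(X_i)$ over all $G$. A maximizer exists [15], and our results hold for any maximizer. Write $\hat f=f_{\hat G}$ and $\hat L=L_{\hat G}$. The *NPMLE rule* (the posterior mean under $\hat G$) and the log likelihood ratio statistic are
$$\hat\theta_i=\frac{\hat L'(X_i)}{\hat L(X_i)},\qquad \Lambda_n=\sum_{i=1}^n\log\hat L(X_i).$$

Differentiating the likelihood in the direction of a point mass gives the likelihood equations [15]:
$$\sum_{i=1}^n\frac{\phi(X_i-u)}{\hat f(X_i)}=\sum_{i=1}^n\frac{e_u(X_i)}{\hat L(X_i)}\le n\qquad\text{for all }u\in\mathbb R. \tag{2.1}$$
The left side integrates to $n$ under $\hat G$, so equality holds for $\hat G$-almost every $u$.

### 2.1. The asymptotic framework

For $0\le p<2$ and real $s\in[1,n)$ define
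$$t=\sqrt{2\log(n/s)},\qquad \Theta_p(s)=\Big\{\theta:\ \sum_i|\theta_i|^p\le st^p\Big\},$$
with $0^0=0$. Thus $\Theta_0(s)$ consists of the vectors with at most $s$ nonzero coordinates. For $p>0$, $s$ is the number of signals of size $t$ that fit in the ball.

**Assumption (A).** The exponent $p\in[0,2)$ is fixed, $s\to\infty$ and $s/n\to0$.

Under Assumption (A) the minimax risk is known [7, 8, 22]:
$$R_{\rm opt}:=\inf_{\tilde\theta}\sup_{\theta\in\Theta_p(s)}\mathbb E|\tilde\theta-\theta|^2=(1+o(1))\,st^2, \tag{2.2}$$
where $|\cdot|$ is the Euclidean norm. We use (2.2) only in Corollary 4.2. Let $R_{\rm EB}=\sup_{\theta\in\Theta_p(s)}\mathbb E|\hat\theta-\theta|^2$.

**Definition.** The NPMLE rule is *asymptotically minimax* if $R_{\rm EB}/R_{\rm opt}\to1$.

*Notation.* The letters $C,c$ denote positive absolute constants that may change from line to line. Dependence on parameters is shown by subscripts.

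## 3. The likelihood equations and the BH threshold

For $k\ge1$ define $T=T_k$ by $n\bar\Phi(T)=k$. The two-sided BH procedure at level $\alpha$ uses the threshold $T_{\alpha j/2}$ when it makes $j$ discoveries. For $T\ge1$,
$$\frac{\phi(T)}{2T}\le\frac kn\le\frac{\phi(T)}T,\qquad T^2\le2\log(n/k), \tag{3.1}$$
and $T^2\sim2\log(n/k)$ as $k/n\to0$.

Let $Y_i=X_i-\hat\theta_i$ be the residuals. The following lemma holds for every data set.

**Lemma 3.1.** *For all $x>0$, $\#\{i:|Y_i|\ge x\}\le2ne^{-x^2/2}$. Consequently $\sum_iY_i^2\le4n$, and $\sum_i(|Y_i|-T)_+^2\le Ck$ whenever $T\ge1$.*

*Proof.* Apply (2.1) at $u+v$, use $\phi(x-u-v)=\phi(x-u)e^{v(x-u)-v^2/2}$, and integrate over $\hat G(du)$. Jensen's inequality for the posterior distribution of $u$ given $X_i$ yields
$$\sum_ie^{vY_i}\le ne^{v^2/2}\qquad\text{for all }v.$$
Taking $v=\pm x$ proves the first claim. Integrating it gives $\sum_i Y_i^2\le4n$ and $\sum_i(|Y_i|-T)_+^2\le4ne^{-T^2/2}/T^2$. Now use (3.1). ∎

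**Remark 3.1.** The $j$th largest absolute residual is thus at most $\sqrt{2\log(2n/j)}$, which is asymptotically the $j$th BH critical value. A bound of order $\sqrt{\log n}$ on the largest residual was used in [10]. The importance of the whole sequence of critical values for sharp minimaxity was recognized in [1, 19].

## 4. Asymptotic behavior of the NPMLE under sparsity

We start with pure noise.

**Theorem 4.1.** *Let $\theta=0$. Then $\mathbb E\Lambda_n\le C\sqrt{\log n}$ for all $n\ge2$, and $P(\Lambda_n\ge c\sqrt{\log n})\to1$.*

The upper bound is the new part. The order of the lower bound is due to [12], and we include a short proof.

**Theorem 4.2.** *For every $p\in[0,2)$ and $\eta>0$ there are constants $c_{p,\eta},C_{p,\eta}>0$ such that, for $n\ge2$ and $1\le s\le c_{p,\eta}n$,*
$$R_{\rm EB}\le(1+\eta)\,st^2+C_{p,\eta}(\log n)^{3/2}.$$

The next theorem shows that the order of the last term is exact.

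**Theorem 4.3.**

(a) *Uniformly over $\theta$ with at most $\log n$ nonzero coordinates,*
$$P\Big(\sum_{i:\,\theta_i=0}\hat\theta_i^2\ge c(\log n)^{3/2}\Big)\to1.$$

(b) *If Assumption (A) holds and $s\le\log n$, then $R_{\rm EB}\ge(1-o(1))st^2+c(\log n)^{3/2}$.*

**Corollary 4.1.** *At $\theta=0$ the risk $\mathbb E|\hat\theta|^2$ is of exact order $(\log n)^{3/2}$.*

*Proof.* Combine Theorem 4.2 for $s=1$ with Theorem 4.3(a). ∎

**Corollary 4.2.** *Under Assumption (A), the NPMLE rule is asymptotically minimax if and only if $s/\sqrt{\log n}\to\infty$. If $s/\sqrt{\log n}\to0$, then $R_{\rm EB}/R_{\rm opt}\to\infty$.*

*Proof.* The function $s\log(n/s)$ increases for $s\le n/e$. So $s/\sqrt{\log n}\to\infty$ implies $(\log n)^{3/2}=o(st^2)$, and Theorem 4.2 and (2.2) apply. Along any subsequence on which $s/\sqrt{\log n}$ is bounded, Theorem 4.3(b) gives $R_{\rm EB}/R_{\rm opt}\ge1-o(1)+c\sqrt{\log n}/s$. ∎

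**Remark 4.1.** For $p>0$, consider the balls $\{n^{-1}\sum_i|\theta_i|^p\le C_n^p\}$ of [10], with $C_n\to0$. In terms of the radius, the condition of Corollary 4.2 reads $nC_n^p\gg(\log n)^{(1+p)/2}$.

## 5. Discussion

We have shown that the NPMLE rule adapts to unknown sparsity, with the sharp constant, exactly down to the level $s\asymp\sqrt{\log n}$. Below this level it is not even rate optimal, although adaptation is possible by other methods [19].

The proofs suggest an interpretation of the exponents. Null observations fill a range of length of order $\sqrt{\log n}$. Positivity of the mixing distribution allows only a bounded gain in log likelihood from each unit interval of this range. A spurious component at $u$ costs about $u^2$ in squared error, so the total cost is of order $(\log n)^{3/2}$.

Our results assume a known noise variance and concern exact maximizers of the likelihood. We have not treated the approximate maximizers allowed in [10], and the constants are not optimized. We expect $\Lambda_n/\sqrt{\log n}$ to converge in probability to a constant, but we have not proved this.

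## 6. Proofs of the upper bounds

We first show that the null observations penalize every mixture that is far from $\phi$. The likelihood equations then bound the type I component of the risk, and Lemma 3.1 bounds the type II component.

### 6.1. Preliminaries

Fix $p\in[0,2)$ and $D\ge1$. Let $k\ge1$ and $T=T_k$, and assume
$$\sum_i|\theta_i|^p\le DkT^p. \tag{6.1}$$
Throughout, $T$ exceeds a constant depending only on $(p,D)$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $T\to\infty$ with $(p,D)$ fixed, uniformly in everything else. The constants $C,c$ do **not** depend on $D$.

Let $B=\{i:|\theta_i|\le e^{-T}\}$ and $S=\{i:|\theta_i|>T/4\}$. By (6.1),
$$|S|\le16Dk,\qquad n-|B|\le ke^{3T}\le n/2,\qquad \sum_{i\in B}\theta_i^2=o(k). \tag{6.2}$$
For $i\in B$, the density of $X_i$ on $[-T,T]$ lies between $\phi/2$ and $2\phi$.

Put $\varepsilon=1/(50D)$ and partition the indices into four sets:

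- $N=\{i\in B:|X_i|\le T\}$;
- $\mathcal E=\{i\in B:|X_i|>T\}\cup\{i\notin B\cup S:|X_i|>T/2\}\cup\{i\in S:\big||X_i|-T\big|\le\varepsilon\}$;
- $F=\{i\in S:|X_i|>T+\varepsilon\}$;
- $I$, the remaining indices.

An index in $I$ either lies outside $B$ and has $|X_i|\le T/2$, or lies in $S$ and has $|X_i|<T-\varepsilon$. Hence
$$\sum_{i\in I}e^{(X_i^2-T^2)/4}\le ke^{3T-3T^2/16}+16Dk\,e^{-\varepsilon T/4}=o(k/T^2). \tag{6.3}$$

Divide $[-T,T]$ into $\lceil2T^2\rceil$ equal intervals $J$. Consider the following events.

**(G1)** For every $J$, the number of $i\in N$ with $X_i\in J$ lies between $\frac n8\int_J\phi$ and $4n\int_J\phi$.

**(G2)** $|\mathcal E|\le6k$, $\ \sum_i(Z_i^2-T^2)_+\le12k$, and $\sum_{i\in S}Z_i^2\le64Dk$.

Chernoff bounds show that both hold except with probability $CT^2e^{-ck}$. For (G1), note that $n\int_J\phi\ge k/2$. The variable $|\mathcal E|$ is a sum of independent indicators with mean at most $2k+o(k)+4\varepsilon\phi(0)|S|\le3k$. Next, $P(Z_i^2-T^2>y)\le(2k/n)e^{-y/2}$, which gives $\mathbb E\exp\{(Z_i^2-T^2)_+/4\}\le1+2k/n$. The last sum is chi-squared with at most $16Dk$ degrees of freedom.

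Write $\|g\|^2=\int_{-T}^Tg^2\phi$ and $\sum_Ng=\sum_{i\in N}g(X_i)$. Call a positive function $g$ *regular* if $\log g$ is $5T$-Lipschitz on $[-T,T]$. Sums of regular functions are regular. A regular $g$, like $\phi$, varies by a bounded factor on each $J$. By (3.1) it therefore satisfies
$$g(x)\le C\sqrt{n/k}\,\|g\|\,e^{(x^2-T^2)/4}\qquad(|x|\le T), \tag{6.4}$$
and on (G1),
$$cn\|g\|^2\le\sum_Ng^2\le Cn\|g\|^2. \tag{6.5}$$

### 6.2. Mixtures on the range of the null observations

For a probability measure $G$ put $r=L_G-1$ and
$$M=\max_{|x|\le1}|r(x)|,\qquad \tau=-\int_{-T}^Tr\phi,\qquad \kappa=\kappa(G)=\max\Big\{\sqrt{n/k}\,\|r\|,\ n\tau/k\Big\}.$$
With $Z\sim N(0,1)$ we have
$$\tau=\int\{P(|u+Z|>T)-P(|Z|>T)\}\,G(du),$$
and the integrand is nonnegative. Replacing $G$ by $\lambda G+(1-\lambda)\delta_0$ multiplies $r$, $\tau$ and $\kappa$ by $\lambda$.

**Lemma 6.1.** *For every $G$ the following hold.*

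(a) *$M\le C\|r\|$, and $r(x)\ge-M(1+2|x|)$ for all real $x$.*

(b) *$|r(x)|+|r'(x)|/T\le C\kappa\, e^{(x^2-T^2)/4}$ for $|x|\le T$.*

(c) *On (G1),*
$$\sum_N\big(r^2+r'^2/T^2\big)\le Cn\big(\|r\|^2+\tau^2e^{-2T^2}\big),\qquad n\|r\|^2\le C\sum_Nr^2+Cn\tau^2e^{-2T^2}.$$

*Proof.* The function $r$ is convex. If $|r|\le m$ at one point of each of the intervals $[-2,-\frac32]$, $[-\frac14,\frac14]$ and $[\frac32,2]$, then convexity gives $M\le3m$. Hence $M\le C\|r\|$. On (G1) each of these intervals contains at least $cn$ points $X_i$ with $i\in N$, so also
$$nM^2\le C\sum_Nr^2. \tag{6.6}$$
Convexity gives $|r'(0)|\le2M$, and the tangent at $0$ completes (a).

Let $\mu(du)=e^{-u^2/2}G(du)$, so that $L_G(x)=\int e^{ux}\mu(du)$. Write $r=r_0+\rho+\rho_*$, where
$$r_0=\int_{|u|<2}e^{ux}d\mu-1,\qquad\rho=\int_{2\le|u|<3T}e^{ux}d\mu,\qquad\rho_*=\int_{|u|\ge3T}e^{ux}d\mu .$$
Since $u^2\le e^u+e^{-u}-2$, we have $\int u^2d\mu\le r(1)+r(-1)-2r(0)\le4M$. Therefore
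$$\mu(|u|\ge2)\le M,\qquad\int_{|u|\ge2}|u|\,d\mu\le2M. \tag{6.7}$$
Together with the bounds on $r(0)$ and $r'(0)$, this gives
$$r_0(x)=\sum_{l\ge0}c_l\frac{x^l}{l!}\ \text{ with }\ |c_l|\le2^{l+1}M,\qquad |r_0|+|r_0'|\le6Me^{2|x|}. \tag{6.8}$$

Next, $G(|u|\ge3T)\le2\tau$. For $|u|\ge3T$ and $|x|\le T$ we have $(1+|u|)e_u(x)\le(1+3T)e^{-3T^2/2}$. So on $[-T,T]$,
$$\rho_*+|\rho_*'|\le\tau e^{-T^2}. \tag{6.9}$$

Finally, $0\le\rho\le r-r_0$, which implies $\|\rho\|\le C\|r\|$. Also $|\rho'|\le3T\rho$, so $\rho$ is regular or zero. Thus $\bar r=Me^{2|x|}+\rho$ is regular or zero, $\|\bar r\|\le C\|r\|$, and
$$|r|+|r'|/T\le C\bar r+\tau e^{-T^2}\qquad\text{on }[-T,T].$$
Part (b) and the first inequality of (c) follow from (6.4) and (6.5).

For the second inequality of (c), note that $\|r\|^2\le C(M^2+\|\rho\|^2+\tau^2e^{-2T^2})$. By (6.5),
$$n\|\rho\|^2\le C\sum_N\rho^2\le C\sum_N(r^2+r_0^2)\le C\sum_Nr^2+CnM^2.$$
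Now apply (6.6). ∎

The next lemma is the source of the rate $\sqrt{\log n}$. It uses the positivity of $G$ in an essential way.

**Lemma 6.2.** *There is a random variable $\Xi\ge0$ with $\mathbb E\,\Xi^2\le CT^2$ such that, simultaneously for all $G$,*
$$\sum_Nr\le C\kappa\sqrt{k\,\Xi}+o(\kappa k)-n\tau/2 .$$

*Proof.* For a deterministic function $g$ let
$$\nu(g)=\sum_Ng-\sum_{i\in B}\int_{-T}^Tg(x)\phi(x-\theta_i)\,dx .$$
This is a sum of independent centered variables. If $|g|\le\bar g$ with $\bar g$ regular, then (6.4) and $k\ge1$ give
$$\mathbb E\,\nu(g)^4\le C\Big(n^2\|\bar g\|^4+n\|\bar g\|^2\max_{[-T,T]}\bar g^2\Big)\le Cn^2\|\bar g\|^4. \tag{6.10}$$

By the Cauchy–Schwarz inequality, $\int_{-T}^Tr(x)\phi(x-\theta_i)dx$ differs from $-\tau$ by at most $(e^{\theta_i^2}-1)^{1/2}\|r\|$. With (6.2), this yields
$$\sum_Nr\le\nu(r)-n\tau/2+o(\kappa k).$$
By (6.9), $|\nu(\rho_*)|=o(\kappa k)$. It remains to bound $\nu(r_0)$ and $\nu(\rho)$.

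*The central part.* By (6.8), $|\nu(r_0)|\le M\sqrt n\,\xi_0$, where
$$\xi_0=n^{-1/2}\sum_{l\ge0}2^{l+1}|\nu(x^l)|/l!.$$
Since $2^l|x|^l/l!\le2^{-l}e^{4|x|}$, Minkowski's inequality and (6.10) give $\mathbb E\xi_0^4\le C$.

*The unit intervals.* For an integer $2\le j<3T$, let $\rho_j$ be the part of $\rho$ coming from $u\in[j,j+1)$. Put
$$m_j=\min(2j,T),\qquad g_j(x)=\frac{e^{jx}}{\|e^{jx}\|},\qquad a_j=\|e^{jx}\|\int_{[j,j+1)\cap[2,3T)}e^{(u-j)m_j}d\mu .$$
On $[-T,T]$, $g_j^2\phi$ is the density of $N(2j,1)$ conditioned on that interval. It satisfies
$$\int_{m_j-1}^{m_j}g_j^2\phi\ge c,\qquad \big\|g_j\,e^{2|x-m_j|}\big\|\le C. \tag{6.11}$$
For $2j\le T$ this holds because the conditioning event has probability at least $1/3$. For $2j>T$, the variable $y=T-x$ has density proportional to $e^{-y^2/2-(2j-T)y}$ on $[0,2T]$. It is thus stochastically smaller than $|Z|$, and (6.11) follows again.

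Expanding $e^{(u-j)(x-m_j)}$ in a power series gives
$$\rho_j(x)=g_j(x)\sum_{l\ge0}b_{jl}\frac{(x-m_j)^l}{l!},\qquad0\le b_{jl}\le a_j .$$
Hence $|\nu(\rho_j)|\le a_j\sqrt n\,\xi_j$, where
$$\xi_j=n^{-1/2}\sum_{l\ge0}\big|\nu\big(g_j\cdot(x-m_j)^l\big)\big|/l!.$$
The function $g_j|x-m_j|^l/l!$ is at most $2^{-l}g_je^{2|x-m_j|}$, which is regular. So (6.10) and (6.11) give $\mathbb E\xi_j^4\le C$.

Moreover, $\rho_j\ge e^{-1}a_jg_j$ on $[m_j-1,m_j]$, so $a_j\le C\|\rho_j\|$ by (6.11). Define $\rho_{-j}$, $a_{-j}$ and $\xi_{-j}$ for negative $u$ by reflection. All the $\rho_j$ are nonnegative, and therefore
$$\sum_ja_j^2\le C\sum_j\|\rho_j\|^2\le C\|\rho\|^2\le C\|r\|^2 .$$

Set $\Xi=\xi_0^2+\sum_{2\le|j|<3T}\xi_j^2$. It does not depend on $G$ and has at most $6T+1$ terms, so $\mathbb E\,\Xi^2\le CT^2$. The Cauchy–Schwarz inequality now gives
$$|\nu(r_0)+\nu(\rho)|\le C\sqrt{n\Xi}\,\|r\|\le C\kappa\sqrt{k\Xi}.\qquad∎$$

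Let $q(y)=y/(1+y)$ for $y>-1$. The use of such a bounded transform for convex classes of densities goes back at least to [20].

**Lemma 6.3.** *There are absolute constants $c_*,c_1\in(0,1]$ with the following property. Let $\Omega_k$ be the event that (G1), (G2) and $\Xi\le c_*k$ hold. Then $P(\Omega_k^c)\le CT^2/k^2$, and on $\Omega_k$,*
$$\sum_Nq(r)\le-c_1\kappa k\qquad\text{for every }G\text{ with }\kappa(G)\ge1 .$$

*Proof.* We have $q(r)=r-r^2/(1+r)$, and $1+r\le C\kappa$ on $[-T,T]$ by Lemma 6.1(b). Lemmas 6.1(c) and 6.2 give
$$\sum_Nq(r)\le C\kappa k\sqrt{c_*}+o(\kappa k)-\frac{n\tau}2-\frac{c\,n\|r\|^2}{\kappa}.$$
By the definition of $\kappa$, either $n\tau=\kappa k$ or $n\|r\|^2=\kappa^2k$. It therefore suffices to take $c_*$ small. The probability bound follows from Markov's inequality for $\Xi^2$ and the bound for (G1) and (G2). ∎

### 6.3. Bound on the type I component of the risk

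Write $\hat r=\hat L-1$.

**Theorem 6.1.** *On $\Omega_k$ we have $\kappa(\hat G)\le CD$ and $n\|\hat r\|^2\le Ck$. Moreover,*
$$\sum_{i\in N\cup I}\hat\theta_i^2\le CkT^2 .$$

The last two bounds do not involve $D$. This will allow us to take $k$ to be a small fraction of the number of signals.

*Proof.* **Step 1: a bound depending on $D$.** By (2.1) at $u=0$, $\sum_iq(\hat r(X_i))\ge0$. Use $q\le1$ on $\mathcal E\cup F$. On $I$ use $q(y)\le y$, Lemma 6.1(b) and (6.3). If $\kappa=\kappa(\hat G)\ge1$, then Lemma 6.3 gives
$$0\le-c_1\kappa k+6k+16Dk+o(\kappa k).$$
Thus $\kappa(\hat G)\le CD$. In particular,
$$\int P(|u+Z|>T)\,\hat G(du)\le CDk/n. \tag{6.12}$$

**Step 2: separating the outer atoms.** Let $A=A(D)\ge1$ be a constant chosen in Step 3. Let $f_{\rm in}$ and $L_{\rm in}$ be the parts of $\hat f$ and $\hat L$ coming from $|u|\le T-A$. Put $w=\hat G(|u|>T-A)$. By (6.12), $w\le CDk/(n\bar\Phi(A))=O(k/n)$.

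Let $G^\circ$ be obtained from $\hat G$ by moving this mass $w$ to zero. Write
$$r^\circ=L_{G^\circ}-1=L_{\rm in}-(1-w),\qquad h=\hat r-r^\circ=\int_{|u|>T-A}(e_u-1)\,d\hat G .$$
Then $h\ge-w$ and $|h(x)|\le we^{x^2/2}$. The function $e^{x^2/2}$ is regular and $\|e^{x^2/2}\|^2\le Ce^{T^2/2}/T$. So (3.1) and (6.5) give
$$\max_{[-T,T]}|h|=O(1/T),\qquad n\|h\|^2+\sum_Nh^2=o(k). \tag{6.13}$$

Equality holds in (2.1) on the support of $\hat G$, so $\sum_iL_{\rm in}(X_i)/\hat L(X_i)=n(1-w)$. Since also $\sum_i1/\hat L(X_i)\le n$, we obtain
$$\sum_i\frac{r^\circ(X_i)}{\hat L(X_i)}\ge0. \tag{6.14}$$

**Step 3: the inner atoms explain few large observations.** Let $y\ge\varepsilon$, $|u|\le T-A$ and $a=T-u\ge A$. From $\phi(a)\le(a+1)\bar\Phi(a)$ we get
$$\phi(T+y-u)\le(a+1)e^{-a\varepsilon}e^{-y^2/2}\,P(u+Z>T).$$
Put $\beta=\sup_{a\ge A}(a+1)e^{-a\varepsilon}$. By (6.12) and symmetry,
$$f_{\rm in}(\pm(T+y))\le CD\beta\,(k/n)\,e^{-y^2/2}.$$
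By (2.1) at the midpoint of any unit interval, the sum of $1/\hat f(X_i)$ over the $X_i$ in that interval is at most $3n$. Summing over unit intervals and choosing $A$ large, we get
$$\sum_{i\in F}\frac{f_{\rm in}(X_i)}{\hat f(X_i)}\le CD\beta k\le k. \tag{6.15}$$

**Step 4: a bound free of $D$.** Put $K_0=8/c_1$ and suppose that $\kappa(G^\circ)>K_0$. Let $\lambda=K_0/\kappa(G^\circ)$ and $g=\lambda r^\circ$. Then $g$ corresponds to the measure $\lambda G^\circ+(1-\lambda)\delta_0$, for which $\kappa=K_0$.

The denominator $1+h+\lambda r^\circ=\lambda\hat L+(1-\lambda)(1+h)$ is positive, and $r^\circ/(1+h+\lambda r^\circ)$ is nonincreasing in $\lambda$. Hence (6.14) implies
$$\sum_i\frac{g(X_i)}{1+h(X_i)+g(X_i)}\ge0. \tag{6.16}$$
On $[-T,T]$ we have $g\ge-1/4$ by Lemma 6.1(a), and $|h|\le1/4$ by (6.13). We bound the terms of (6.16) on each of the four index sets.

- On $N$, each term is at most $q(g)+3|gh|$. By Lemma 6.3, Lemma 6.1(c) and (6.13), the sum is at most $-8k+o(k)$.
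- On $I$, each term is at most $2|g|$. By Lemma 6.1(b) and (6.3), the sum is $o(k)$.
- On $\mathcal E$, each term is at most 1, so the sum is at most $6k$.
- On $F$, a positive term is at most $r^\circ/\hat L\le f_{\rm in}/\hat f$. By (6.15), the sum is at most $k$.

The total is at most $-k+o(k)$, which contradicts (6.16). Thus $\kappa(G^\circ)\le K_0$, and (6.13) gives $n\|\hat r\|^2\le Ck$.

**Step 5: the estimates.** By Lemma 6.1(a), $\hat L\ge1/2$ on $[-T,T]$, so $|\hat\theta_i|\le2|\hat r'(X_i)|$ for $i\in N\cup I$. Lemma 6.1(c) and Steps 1 and 4 give $\sum_{i\in N}\hat\theta_i^2\le CkT^2$. Lemma 6.1(b), Step 1 and (6.3) give $\sum_{i\in I}\hat\theta_i^2=o(k)$. ∎

### 6.4. Bound on the type II component of the risk

**Theorem 6.2.** *On $\Omega_k$,*
$$|\hat\theta-\theta|\le\Big(\sum_i\min(\theta_i^2,T^2)\Big)^{1/2}+CT\sqrt k .$$

*Proof.* Let $y_i=\min(|\theta_i|,T)$. We bound $|\hat\theta_i-\theta_i|$ on each index set.

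- For $i\in N\cup I$ we have $|\theta_i|\le y_i+|Z_i|1_S(i)$, since $|X_i|\le T$.
- For $i\in F$ we have $T\le y_i+|Z_i|$ and $|\hat\theta_i-\theta_i|\le T+(|Y_i|-T)_++|Z_i|$.
- For $i\in\mathcal E$ we use $|\hat\theta_i-\theta_i|\le|Y_i|+|Z_i|$.

In all cases,
$$|\hat\theta_i-\theta_i|\le y_i+|\hat\theta_i|1_{N\cup I}(i)+2|Z_i|1_S(i)+(|Y_i|-T)_++(|Z_i|-T)_++2T\,1_{\mathcal E}(i).$$
Take Euclidean norms and apply Theorem 6.1, Lemma 3.1 and (G2), using $T^2\ge D$. ∎

### 6.5. Proofs of Theorem 4.2 and of the upper bound in Theorem 4.1

Bounded values of $n$ are covered by enlarging the constants, so let $n$ be large.

Given $k_0\ge\sqrt{\log n}$, put $k_l=2^lk_0$. Let $k_m$ be the last of these not exceeding $c_{p,D}\,n$, where $c_{p,D}$ is small enough that $T_{k_m}$ is large. If $W\ge0$ and $W\le w_l$ on $\Omega_{k_l}$ for each $l$, then
$$\mathbb EW\le w_0+\sum_{l<m}w_{l+1}P(\Omega_{k_l}^c)+\big(\mathbb EW^2\,P(\Omega_{k_m}^c)\big)^{1/2}. \tag{6.17}$$
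Here $P(\Omega_k^c)\le C\log n/k^2$. If $\mathbb EW^2\le Cn^2$, the last term is at most $C_{p,D}\sqrt{\log n}$.

*Proof of Theorem 4.2.* Take $k_0=2s/D+\sqrt{\log n}$ and $W=|\hat\theta-\theta|^2$. Lemma 3.1 gives $W\le8n+2\sum_i Z_i^2$, so $\mathbb EW^2\le Cn^2$.

The function $x\{2\log(n/x)\}^{p/2}$ increases for $x\le n/e$. Take $D\ge2$. For $k_0\le k\le c_{p,D}n$ it follows that
$$st^p\le\tfrac12Dk\{2\log(n/k)\}^{p/2}\le DkT_k^p .$$
So (6.1) holds at every level for all $\theta\in\Theta_p(s)$.

Since $\min(\theta_i^2,T^2)\le T^{2-p}|\theta_i|^p$, Theorem 6.2 allows $w_l=CDk_l\log n$ for $l\ge1$. The sum in (6.17) is then at most $CD(\log n)^2/k_0\le CD(\log n)^{3/2}$.

At level $k_0$ we have $T^2\le t^2+2\log D\le(1+1/D)t^2$, provided $s/n$ is small. Theorem 6.2 therefore allows
$$\sqrt{w_0}=\sqrt{(1+1/D)\,st^2}+C\sqrt{st^2/D+(\log n)^{3/2}} .$$
Choosing $D$ large in terms of $\eta$ completes the proof. ∎

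*Proof of the upper bound in Theorem 4.1.* Take $\theta=0$, $p=0$, $D=1$ and $k_0=\sqrt{\log n}$. On $\Omega_k$, Lemma 6.2 and Theorem 6.1 give
$$\sum_N\log\hat L\le\sum_N\hat r\le Ck.$$

For $|x|\ge T$ and every $u$ we have $\phi(x-u)\le CT\,P(|u+Z|>T)$. Indeed, if $|u|\ge T$, the probability is at least $1/2$. If $|u|<T$ and, say, $x\ge T$, then $\phi(x-u)\le\phi(T-u)\le(2T+1)\bar\Phi(T-u)$.

By (6.12) and (3.1), $\hat f(x)\le C\phi(T)$ for $|x|\ge T$. Hence $\log\hat L(x)\le C+(x^2-T^2)/2$ there, and (G2) yields $\Lambda_n\le Ck$ on $\Omega_k$. Finally, $0\le\Lambda_n\le\sum_iZ_i^2/2$, so (6.17) gives $\mathbb E\Lambda_n\le C\sqrt{\log n}$. ∎

## 7. Proofs of the lower bounds

The argument uses the near orthogonality of the functions $e_u$ at distant values of $u$, as in [9, 12].

Let $\theta$ have at most $\log n$ nonzero coordinates, and write $\sum_0$ for a sum over $\{i:\theta_i=0\}$. Put $v=\sqrt{\log n}/6$. Let $\mathcal J$ be the set of integers in $[v,2v]$ and $m=|\mathcal J|$. For $j\in\mathcal J$ define
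$$\psi_j(x)=\frac{e_j(x)}{\sqrt{ne^{j^2}}},\qquad\zeta_j=\frac{\sum_0e_j(Z_i)-n}{\sqrt{ne^{j^2}}},$$
and set
$$\Psi=\sum_{j\in\mathcal J}\psi_j,\qquad\Psi_+=\sum_{j:\,\zeta_j>0}\psi_j .$$

**Lemma 7.1.** *With probability tending to one, $\sum_j(\zeta_j)_+\ge m/3$ and $\sum_0\Psi(Z_i)^2\le3m$.*

*Proof.* Direct calculation gives
$$n\,\mathbb E\psi_j(Z)\psi_l(Z)=e^{-(j-l)^2/2},\qquad n\,\mathbb E\psi_j(Z)^4=e^{4j^2}/n\le n^{-5/9}.$$
Also $\mathbb E\zeta_j\to0$ uniformly in $j$. By Lyapunov's theorem, $(\zeta_j,\zeta_l)$ converges to a standard bivariate normal vector along any sequence of pairs with $|j-l|\to\infty$. The fourth moments are bounded. Hence $m^{-1}\sum_j(\zeta_j)_+$ has mean tending to $(2\pi)^{-1/2}>1/3$ and variance tending to zero.

The sum $\sum_0\Psi(Z_i)^2$ has mean at most $m\sum_{l\in\mathbb Z}e^{-l^2/2}<2.6m$ and variance at most $m^4n^{-5/9}$. ∎

*Proof of the lower bound in Theorem 4.1.* Let $\theta=0$ and $\gamma=1/24$. Let $G$ put mass $\gamma(ne^{j^2})^{-1/2}$ at each $j$ with $\zeta_j>0$, and the rest at zero. Then $r=\gamma(\Psi_+-b)$, where $b=\sum_{j:\zeta_j>0}(ne^{j^2})^{-1/2}$ satisfies $nb^2\to0$.

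We have $\sum_ir(Z_i)=\gamma\sum_j(\zeta_j)_+$. Since $\log(1+r)\ge r-r^2$ for $r\ge-1/2$, Lemma 7.1 gives
$$\Lambda_n\ge\gamma m/3-4\gamma^2m=m/144$$
with probability tending to one. ∎

*Proof of Theorem 4.3(a).* Apply Section 6 with $p=0$, $D=1$ and $k=\log n$. Then $T^2\sim2\log n$ and $P(\Omega_k)\to1$. We work on the intersection of $\Omega_k$, the event of Lemma 7.1, and $\{\max_i|Z_i|\le2T\}$.

By Theorem 6.1 and Lemma 6.1(a), the quantity $M$ associated with $\hat G$ satisfies $M\le C\sqrt{k/n}$, and $\hat L\ge1/2$ on $[-2T,2T]$.

For the null coordinates let $q_i=1-1/\hat L(Z_i)$. Dropping the other coordinates from (2.1) at $u=j$ gives $\sum_0\psi_j(Z_i)q_i\ge\zeta_j$. Therefore
$$\textstyle\sum_0\Psi_+(Z_i)\,q_i\ge m/3. \tag{7.1}$$

Negative observations contribute at most $o(1)$ to (7.1). To see this, note that $\Psi(x)\le me^{-v^2}/\sqrt n$ for $x<0$, while
$$\textstyle\sum_0(q_i)_+^2\le\sum_N\hat r^2+|\mathcal E|\le Ck.$$
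By the Cauchy–Schwarz inequality their contribution is at most $Cme^{-v^2}\sqrt k\to0$.

Now let $x\ge0$ and $a=v/4$, so that $a\ge2$ for large $n$. Write $\hat r=r_1+L_2$, where $L_2$ is the part of $\hat L$ coming from $u>a$. By (6.7) and (6.8),
$$|r_1(x)|+|r_1'(x)|\le9Me^{ax}.$$
Since $L_2'\ge aL_2$, it follows that $\hat L'(x)\ge a\hat r(x)-9aMe^{ax}$. Dividing by $\hat L$, we get for every null coordinate with $Z_i\ge0$
$$\hat\theta_i\ge a\big(q_i-18Me^{aZ_i}\big). \tag{7.2}$$

Since $a\le j/4$ for all $j\in\mathcal J$,
$$\mathbb E\textstyle\sum_0\Psi(Z_i)e^{aZ_i}\le\sqrt n\sum_je^{-j^2/2+aj+a^2/2}\le\sqrt n\,me^{-v^2/5}.$$
Hence $M\sum_0\Psi(Z_i)e^{aZ_i}\to0$ in probability.

Combining (7.1) and (7.2), we find that with probability tending to one
$$\textstyle\sum_0\Psi_+(Z_i)\,\hat\theta_i\,1\{Z_i\ge0\}\ge am/4 .$$
The Cauchy–Schwarz inequality and Lemma 7.1 give $\sum_0\hat\theta_i^2\ge a^2m/48\ge c(\log n)^{3/2}$. All the bounds are uniform in $\theta$. ∎

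*Proof of Theorem 4.3(b).* Fix $\gamma\in(0,1)$. Let $\theta$ have $\lfloor s\rfloor$ coordinates equal to $(1-\gamma)t$ and the others equal to zero, so that $\theta\in\Theta_p(s)$.

Keep $k=\log n$, so that $t\sim T$. With probability tending to one, all the signal coordinates satisfy $|X_i|\le(1-\gamma/2)T$. On $\Omega_k$, Lemma 6.1(b) and Theorem 6.1 then show that $|\hat\theta_i|\le1$ at these coordinates. Together with part (a), this gives
$$R_{\rm EB}\ge(1-o(1))\Big[\lfloor s\rfloor\{(1-\gamma)t-1\}^2+c(\log n)^{3/2}\Big].$$
Since $\gamma$ is arbitrary, the result follows. ∎
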